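\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{Main}{Theorem}
\newtheorem*{PET}{Rigidity in the Positive Energy Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\tho}{\text{\normalfont\th}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}
\title[Complete algebraically special spacetimes]{Complete asymptotically flat
vacuum spacetimes with algebraically special curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Minkowski space is the only algebraically special, asymptotically
simple vacuum spacetime which is asymptotically flat at spatial infinity. The
curvature condition is imposed only pointwise. No regularity or transversality
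of a principal null congruence is required, and the Petrov type may vary.
\end{abstract}

\maketitle

\section{Introduction}

A spacetime is called \textit{algebraically special} if at each point its Weyl
tensor vanishes or has a multiple principal null direction. The Schwarzschild,
Kerr and Robinson--Trautman metrics are of this kind. According to a long
standing conjecture, the only algebraically special vacuum spacetime which is
asymptotically simple is Minkowski space. Mason \cite{M} proposed to prove this
by following the principal null congruence from future to past null infinity,
where the Bondi mass reappears with the opposite sign. Chru\'sciel and Tod
\cite{CT} carried this out when the congruence is smooth, or singular in a
restricted way, and extends smoothly and transversally to a whole cross-section
of null infinity. They stressed that algebraic speciality does not provide such
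a congruence. Branching, multi-valued and non-transversal congruences were left
open.

Here we prove the conjecture, with no hypothesis on the congruence, for
spacetimes which are asymptotically flat also at spatial infinity. This means
that a Cauchy surface has a metric with an arbitrary leading term of order $1/r$
and a second fundamental form with an arbitrary leading term of order $1/r^2$,
as in the framework of Ashtekar and Hansen \cite{AH}. No parity condition is
imposed. The class contains, for instance, the asymptotically simple spacetimes
obtained by gluing in \cite{CD}, \cite{C}. The condition at spatial infinity is
not part of Penrose's definition of asymptotic simplicity and is not used in
\cite{CT}; without it the conjecture remains open. On the other hand, we need no
conformal boundary. It suffices that null geodesics are complete and that the
quadratic curvature invariants tend to zero along them.

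The proof does not involve the Bondi mass. We show that if the ADM energy is not
zero, then some expanding principal null geodesic has no twist. Such a geodesic
runs into a curvature singularity, as the equatorial ones do in the Kerr metric.
There are two difficulties. One has to show that the field at spatial infinity
is a Coulomb field. Even then, the multiple direction may be outgoing on one
open set and ingoing on another. We deal with this by joining the two families
into a single contact structure on a large timelike cylinder.

In Section 2 we follow the multiple directions along null geodesics and derive
the identities which hold where the two families meet. Section 3 contains the
classification of the possible fields at spatial infinity. The main theorem is
stated and proved in Section 4.

\section{The twist of the multiple principal null directions}

Spacetimes are smooth, connected, oriented and time oriented, of signature
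$(+,-,-,-)$. We use null tetrads $(l,n,m,\bar m)$ and the Geroch--Held--Penrose
formalism in the conventions of \cite[\S 4.12]{PR}. Vectors are identified with
1-forms. A \textit{linear field} is a tensor on an open subset of Minkowski
space which has the symmetries of a Weyl tensor and satisfies the differential
Bianchi identity.

Let $W$ be either the Weyl tensor of a vacuum spacetime or a linear field, and
let $W$ be algebraically special at every point. Suitably normalized, its
eigenvalues on self-dual bivectors are $\Psi,\Psi,-2\Psi$, where $\Psi$ is a
continuous function. On the open set $X=\{\Psi\neq0\}$ the eigenvalue $-2\Psi$
is simple. Its eigenbivector is smooth and non-null, so it determines two smooth
null directions $l$ and $n$. We pass to a double cover of $X$, if necessary, to
distinguish them. In such a tetrad $\Psi_1=\Psi_3=0$ and the eigenvalues are
$-2\Psi_2$ and $\Psi_2\pm\sqrt{\Psi_0\Psi_4}$. Hence
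\[
\Psi_2=\Psi,\qquad \Psi_0\Psi_4=0 .
\]
The Bianchi identities are
\begin{equation}\label{B}
\begin{aligned}
3\kappa\Psi&=(\eth'-\tau')\Psi_0, &\qquad 3\sigma'\Psi&=(\tho-\rho)\Psi_4,\\
\tho\Psi&=3\rho\Psi+\sigma'\Psi_0, & \eth'\Psi&=3\tau'\Psi+\kappa\Psi_4,
\end{aligned}
\end{equation}
together with their primed versions. Thus $\kappa=\sigma=0$ on any open set
where $\Psi_0=0$, and $\kappa'=\sigma'=0$ on any open set where $\Psi_4=0$. The
products $\sigma'\Psi_0$, $\kappa\Psi_4$ and their primes therefore vanish on
$X$, and any local branch $k$ of $\Psi^{-1/3}$ satisfies
\begin{equation}\label{k}
\tho k=-\rho k,\quad \tho'k=-\rho'k,\quad \eth k=-\tau k,\quad \eth'k=-\tau'k .
\end{equation}
On an open set where $\kappa=\sigma=0$, the Ricci identities give
\begin{equation}\label{R}
\tho\rho=\rho^2,\qquad \eth\rho=(\rho-\bar\rho)\tau,\qquad
\tho\sigma'=\rho\sigma'+\eth'\tau'-\tau'^2,
\end{equation}
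and on quantities of type $(p,q)$ we have
\begin{equation}\label{comm}
\tho\eth'-\eth'\tho=\rho\eth'-\tau'\tho+p\rho\tau' .
\end{equation}

Denote by $Z_0$ and $Z_4$ the closed subsets of $X$ where $\Psi_0$ and $\Psi_4$,
respectively, vanish to infinite order. Formal power series have no zero
divisors, so $X=Z_0\cup Z_4$. Thus $X$ is the disjoint union of
\[
U=X\setminus Z_4,\qquad V=X\setminus Z_0,\qquad Z=Z_0\cap Z_4 .
\]
The sets $U$ and $V$ are open, $\Psi_0=0$ on $U$, and $\Psi_4\ne0$ on a dense
subset of $U$.

\begin{lemma}\label{ray}
Let $x\in X$ with $\Psi_4(x)\neq0$, and let $\gamma$ be the maximal geodesic with
$\dot\gamma(0)=l(x)$. Then $\gamma$ stays in $U$, is everywhere tangent to $l$,
and
\begin{equation}\label{aff}
\Psi(\gamma(s))\,(1-\rho(x)s)^3=\Psi(x).
\end{equation}
\end{lemma}

\begin{proof}
On $U$ the integral curves of $l$ are geodesics, and $\tho^2k=0$ by \eqref{k}
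and \eqref{R}. So the assertions hold on the largest interval around $0$ which
$\gamma$ maps into $U$. Suppose that this interval has an endpoint $s_0$ in the
domain of $\gamma$. By \eqref{aff} we have $\gamma(s_0)\in X$, hence
$\gamma(s_0)\in Z_4$.

Scale the tetrad so that $\tho=d/ds$ along $\gamma$, and consider the eight
functions
\[
\eth'^jk,\quad \eth'^j\tho k\quad(j=0,1,2),\qquad \sigma',\qquad \Psi_4 .
\]
Substitute $\rho=-\tho k/k$ and $\tau'=-\eth'k/k$ in \eqref{B}, \eqref{R} and
\eqref{comm}, and use $\tho^2k=0$. It follows that on $U$ the $\tho$-derivative
of each of the eight functions is a polynomial in these functions and $1/k$.
They are therefore real analytic in $s$, up to and including $s_0$. But
$\Psi_4\circ\gamma$ vanishes to infinite order at $s_0$ and is not zero at $0$,
a contradiction.
\end{proof}

For the rest of this section $W$ is the Weyl tensor of a vacuum spacetime $M$.
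For metrics of type D the first identity below can be found in \cite{CM}. The
method of deriving such identities from the Killing field is that of Ferrando
and S\'aez \cite{FS}.

\begin{lemma}\label{D}
At each point of $Z$ the following identities hold to infinite order:
\[
\rho\bar\rho'=\bar\rho\rho',\qquad
\eth'\rho=(2\rho-\bar\rho)\tau'-\rho\bar\tau .
\]
\end{lemma}

\begin{proof}
We compute with Taylor series at the given point. Then $\Psi_0$, $\Psi_4$,
$\kappa$, $\sigma$, $\kappa'$, $\sigma'$ are zero, and \eqref{k} says that
$k\,o_{(A}\iota_{B)}$ is a Killing spinor \cite{WP}. In vacuum the divergence of
a Killing spinor is a complex Killing field \cite{HS}. This follows by commuting
derivatives, so it is valid for Taylor series. Up to a constant factor the
divergence is
\[
\xi=k(\rho'l-\rho n-\tau'm+\tau\bar m).
\]
The real and imaginary parts of $\xi$ preserve $W$. Hence they preserve $k$ and
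the direction of $l$. By \eqref{k},
\[
0=\bar\xi(k)=-|k|^2\left(\rho\bar\rho'-\bar\rho\rho'+|\tau|^2-|\tau'|^2\right),
\]
and the imaginary part of this equation is the first identity. Moreover,
\begin{align*}
0=(\mathcal L_\xi l)(\bar m)
&=\bar m\cdot\nabla_\xi l+l\cdot\nabla_{\bar m}\xi\\
&=-k(\rho\bar\tau+\bar\rho\tau')-\eth'(k\rho)+k\rho\tau',
\end{align*}
which together with \eqref{k} gives the second.
\end{proof}

For a smooth congruence, the fact that completeness forces twist is contained in
\cite[Proposition 3.1]{CT}. We need it when no congruence is given.

\begin{proposition}\label{twist}
Assume that $M$ is null geodesically complete and that $\Psi$ is not a nonzero
constant along any maximal null geodesic. Then $\Ima\rho\neq0$ at each point of
$Z_0$ where $\rho\ne0$, and $\Ima\rho'\neq0$ at each point of $Z_4$ where
$\rho'\neq0$.
\end{proposition}

\begin{proof}
By continuity, \eqref{aff} holds for all $s\in\mathbb R$ and all $x$ in the
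closure $\overline U$ of $U$ in $X$. If $\rho(x)$ were real and not zero, the
left side would vanish for some $s$. If $\rho(x)=0$, then $\Psi$ would be a
nonzero constant along $\gamma$. Hence $\Ima\rho\neq0$ on $\overline U$, and in
the same way $\Ima\rho'\neq0$ on $\overline V$.

Let $Y$ be the set of points of $Z_0$ where $\rho$ is real and not zero. It is
disjoint from $\overline U$, so it lies in $Z$. By Lemma \ref{D}, $\rho'$ is real
on $Y$, so $Y$ is disjoint from $\overline V$ as well. Thus $Y$ lies in the
interior of $Z$, where \eqref{R} holds.

Suppose that $x\in Y$, and let $\gamma$ be the geodesic with
$\dot\gamma(0)=l(x)$. As long as $\gamma$ stays in the interior of $Z$, it is
tangent to $l$, it satisfies \eqref{aff}, and
$\rho=\rho(x)/(1-\rho(x)s)$. At a first point outside the interior of $Z$ we
would still have \eqref{aff}, and therefore $\Psi\neq0$ and $1-\rho(x)s\neq0$.
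That point would belong to $Y$, which is impossible. So \eqref{aff} holds for
all $s$, and $s=1/\rho(x)$ gives a contradiction. Hence $Y$ is empty. The second
assertion is the primed version of the first.
\end{proof}

\section{Algebraically special fields at spatial infinity}

Let $\mathcal E=\{x\cdot x<0\}=\{|t|<r\}$ be the exterior of the light cone in
Minkowski space. Throughout this section $\psi$ is a smooth linear field on
$\mathcal E$ which is algebraically special at every point, and whose Cartesian
components are homogeneous of degree $-3$.

As in \cite{AH}, we describe $\psi$ by a potential. Put
$\psi^+=\psi+i\,{*\psi}$ and $Q_{ac}=\psi^+_{abcd}x^bx^d$. For fixed $c$ the
2-form $\psi^+_{abcd}x^d$ is closed and invariant under dilations, so its
contraction with $x$ is closed. The tensor $Q$ is symmetric and trace free, it
annihilates $x$, and $\mathcal E$ is simply connected. Therefore
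\[
Q_{ac}=\partial_a\partial_c\Phi,\qquad \Box\Phi=0,
\]
for a complex function $\Phi$ which is homogeneous of degree one. On
$x^\perp\otimes\mathbb C$ the tensor $Q/(x\cdot x)$ represents the action of
$\psi$ on self-dual bivectors, up to a constant. A null direction $l$ is
principal exactly when $Q(v,v)=0$, where $v$ spans the intersection of $x^\perp$
with the self-dual null plane through $l$. The multiplicities correspond.

Given an inertial frame, put $a=t+x_3$, $b=t-x_3$ and $y=x_1+ix_2$, so that
$x\cdot x=ab-|y|^2$. On $\mathcal E\cap\{a>0\}$ write
\[
\Phi=a\,u(z,s),\qquad z=y/a\in\mathbb C,\qquad s=-x\cdot x/a^2>0 .
\]
For $s=0$, the variable $z$ is a coordinate on the sphere $S^2$ of future null
directions, and a change of frame acts on it by a M\"obius transformation. A
homogeneous function on the future cone is expressed in the coordinate $z$ by
setting $a=1$. The wave equation becomes
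\begin{equation}\label{wave}
su_{ss}-u_s=u_{z\bar z}.
\end{equation}
At the point $a=1$, $z=0$, the null lines of $x^\perp\otimes\mathbb C$ are
spanned by the vectors
$v=\lambda s^{-1/2}(\partial_a+s\partial_b)+\lambda^2\partial_y+\partial_{\bar y}$,
$\lambda\in\mathbb C\cup\{\infty\}$. Using \eqref{wave} and
$\partial_a+s\partial_b=x+2s\partial_b$, we find
\begin{equation}\label{quartic}
Q(v,v)=u_{zz}\lambda^4-4\sqrt s\,u_{sz}\lambda^3+6su_{ss}\lambda^2
-4\sqrt s\,u_{s\bar z}\lambda+u_{\bar z\bar z}.
\end{equation}
Translations of $z$ are induced by Lorentz transformations which preserve $a$
and $s$. Hence this quartic is zero or has a multiple root for every $(z,s)$.

We shall use two elementary facts.
\begin{enumerate}
\item[$(i)$] If a smooth function on a plane domain satisfies
$F_{zz}F_{\bar z\bar z}=0$, then it is biharmonic, and one of the two factors
vanishes identically. Indeed, $F_{zz\bar z\bar z}=0$ both on $\{F_{zz}\neq0\}$
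and in the interior of its complement, and so everywhere. Thus $F$ is real
analytic.
\item[$(ii)$] A function of degree one on the future cone which is biharmonic
in each coordinate $z$ is linear. Indeed, on the unit sphere $t=1$ the equation
reads $\Delta(\Delta+2)F=0$.
\end{enumerate}

\begin{lemma}\label{mu}
After subtracting a linear function from $\Phi$, the function $u$ is smooth up
to $s=0$ and $u=\mu s^2+O(s^3)$, where $\mu$ is a smooth function of degree $-3$
on the future cone. Moreover,
\begin{equation}\label{mean}
u_{ss}(z,s)=\frac1\pi\int_0^{2\pi}\mu(z+\sqrt s\,e^{i\vartheta})\,d\vartheta ,
\end{equation}
and where $\mu\neq0$ each local branch $P$ of $\mu^{-1/3}$ satisfies
$P_{zz}P_{\bar z\bar z}=0$.
\end{lemma}

\begin{proof}
On the de Sitter space $x\cdot x=-1$ the function $\Phi$ solves a Klein--Gordon
equation. Its indicial exponents, with respect to the boundary defining function
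$\eta=\sqrt s=1/a$, are $-1$ and $3$. By \cite[Theorem 1.1]{V} we have
$u=v_1+\eta^4(\log\eta)v_2$, where $v_1$ and $v_2$ are smooth in $(z,\eta)$ up
to $\eta=0$. Equation \eqref{wave} excludes odd powers of $\eta$ from the
expansion. Put $u^0=u(\cdot,0)$. As $s\to0$, the quartic \eqref{quartic} tends to
$u^0_{zz}\lambda^4+u^0_{\bar z\bar z}$. Its discriminant vanishes, so
$u^0_{zz}u^0_{\bar z\bar z}=0$. By $(i)$ and $(ii)$ the boundary value of $\Phi$
is linear, and we subtract it.

Now \eqref{wave} removes the term of order $s$ and all logarithmic terms. This
gives the expansion. Since $\Phi\sim\mu\,a^{-3}(x\cdot x)^2$, the coefficient
$\mu$ has degree $-3$. The function $w=u_{ss}$ satisfies the Darboux equation
$w_{\eta\eta}+w_\eta/\eta=4w_{z\bar z}$. Its only smooth solution with initial
value $2\mu$ is given by the circular means \eqref{mean}.

Let $\mu(z)\neq0$. Divided by $s$, the quartic tends to $12\mu\lambda^2$. So for
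small $s$ it has two roots near $0$ and two near $\infty$. If we set
$\lambda=\sqrt s\,\nu$ and divide by $s^2$, the limit is
\[
12\mu\nu^2-8\mu_{\bar z}\nu+\mu_{\bar z\bar z},
\]
whose discriminant is $144\mu^2P_{\bar z\bar z}/P$. Thus the small roots are
distinct if $P_{\bar z\bar z}\neq0$. Likewise, the large roots are distinct if
$P_{zz}\neq0$. These cannot both happen.
\end{proof}

\begin{lemma}\label{nozero}
Either $\mu\equiv0$ or $\mu$ has no zeros.
\end{lemma}

\begin{proof}
Let $O\subset S^2$ be a component of $\{\mu\ne0\}$. If $P_{zz}$ and
$P_{\bar z\bar z}$ both vanish on $O$, then $1/\mu$ is a polynomial there, so
$O$ has no boundary and we are done. By $(i)$ and the symmetry between $z$ and
$\bar z$, we may assume that $P_{\bar z\bar z}\equiv0$ on $O$ and that
$P_{zz}\neq0$ on a dense subset of $O$. Locally $P=A+\bar zB$, with $A$ and $B$
holomorphic.

For any point $\zeta$ with $\mu(\zeta)\neq0$ define $\zeta^\pm\in S^2$ by
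\[
\overline{\zeta^+}=\bar\zeta-P/P_{\bar z},\qquad \zeta^-=\zeta-P/P_z .
\]
These points depend continuously on $\zeta$. They do not depend on the
coordinate: since $P$ has degree one, $\zeta^+$ is characterized by the property
that $\mu_{\bar z}(\zeta)=0$ in a coordinate in which $\zeta^+=\infty$, and
$\zeta^-$ by the same property for $\mu_z$. On $O$ we have
$\overline{\zeta^+}=-A/B$.

\textit{Claim}: for a dense set of $\zeta\in O$ we have $\mu(\zeta^+)\neq0$ and
$(\zeta^+)^-=\zeta$.

Let $\zeta_0\in O$ with $P_{zz}(\zeta_0)\neq0$, and let $x$ be a point with
$z=\zeta_0$ and $s$ small. The quartic at $x$ has two simple roots and a double
root, which tends to $0$ with $s$. Translate and dilate the coordinate so that
$x$ has $z=0$ and $s=1$; this does not change $\lambda$. The stabilizer of $x$
acts transitively on the disc $|\lambda|<1$, so an element close to the identity
moves the double root to $0$. We obtain a coordinate, whose origin $\zeta\in O$
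is as close to $\zeta_0$ as we wish, in which $x$ has $z=0$ and the double root
is $v=\partial_{\bar y}$.

The double principal direction at $x$ is then $\partial_a$ or $\partial_b$.
Since $\psi$ has type II at $x$, Lemma \ref{ray} applies to the null ray in this
direction. Along the ray $z=0$, the variable $s$ takes all positive values, and
$\lambda=0$ remains a double root. Moreover, $\Psi$ is a constant multiple of
$u_{ss}/a^3$. In either case \eqref{quartic} and \eqref{aff} yield
\[
u_{s\bar z}(0,s)=0,\qquad u_{ss}(0,s)=2(\alpha+\beta s)^{-3}\qquad(s>0),
\]
with constants $\alpha,\beta$. In the coordinate $w=1/z$ the function $\mu$ is
expressed by the smooth function $\tilde\mu(w)=|w|^{-6}\mu(1/w)$. Letting
$s\to\infty$ in \eqref{mean}, we get $\beta\neq0$ and
$\tilde\mu(0)=\beta^{-3}\neq0$. By \eqref{mean} again, $\mu_{\bar z}$ has mean
zero on each circle centered at $0$. Hence $\mu_{\bar z}(0)=0$, that is,
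$\zeta^+=\infty$. By Stokes' theorem we also have $\oint\mu\,dz=0$ on these
circles, or equivalently $\oint\tilde\mu\,w^{-2}dw=0$. Letting $|w|\to0$ gives
$\tilde\mu_w(0)=0$, that is, $\infty^-=\zeta$. The claim is proved.

Fix a point $\zeta_1$ as in the claim, and a coordinate with $\zeta_1=\infty$
and $\zeta_1^+=0$. By the claim and continuity, if $\zeta\in O$ and $\zeta^+$ is
close to $0$, then $\zeta$ is close to $\zeta_1$. Therefore $h=B/A$ is a bounded
holomorphic function on the part of $O$ near $\partial O$. There the function
\[
F=A^{-3}=\mu\,(1+\bar zh)^3
\]
is single valued, holomorphic and nowhere zero, and it tends to $0$ at
$\partial O$. By Rad\'o's theorem, a continuous function which is holomorphic
off its zero set is holomorphic. We apply this to the extension of $F$ by zero,
and conclude that $S^2\setminus O$ is finite.

Let $z_0\in S^2\setminus O$. Both $F$ and $h$ extend holomorphically to $z_0$,
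where $F$ has a zero of finite order. If $1+\bar zh$ vanished at $z_0$, then
$h(z_0)\neq0$, and
$\partial_{\bar z}^j\mu=c_jFh^j(1+\bar zh)^{-3-j}$, $c_j\ne0$, would be
unbounded for large $j$. So it does not vanish, and $\mu$ has positive index at
$z_0$. But the indices of the zeros of a complex function on $S^2$ add up to
zero. Hence $O=S^2$.
\end{proof}

\begin{proposition}\label{coulomb}
Assume that in every inertial frame
\begin{equation}\label{nut}
\int_{\{t=0,\ r=1\}}\psi(\partial_t,\partial_r,e_1,e_2)\,dA=0,
\end{equation}
where $e_1,e_2$ is an oriented orthonormal basis tangent to the sphere. Then
either $\psi=0$, or there is an inertial frame in which the only nonzero
component of $\psi$, with respect to $l,n=(\partial_t\pm\partial_r)/\sqrt2$, is
$\Psi_2=c/r^3$, with a constant $c\neq0$.
\end{proposition}

\begin{proof}
By Lemma \ref{mu}, $\mu$ determines $\Phi$. So $\psi=0$ if $\mu\equiv0$.
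Otherwise $P$ is globally defined by Lemma \ref{nozero}, and $(i)$ and $(ii)$
give $\mu(x)=(T\cdot x)^{-3}$ for a complex vector $T$.

The image of the sphere $t=1$ of the cone under $x\mapsto T\cdot x$ is convex
and omits $0$. Hence some complex multiple of $T$ has future timelike real part.
The formula
\[
(T\cdot T)^2\int_{\{t=1\}}(T\cdot x)^{-3}dA=4\pi\,T\cdot\partial_t
\]
is elementary for real timelike $T$. It extends to our case by analytic
continuation and homogeneity, and it shows that $T\cdot T\neq0$.

At the point $t=0$, $x_3=r=1$ we have $Q(\partial_t,\partial_t)=4u_{ss}(0,1)$.
By \eqref{mean} and rotation, $Q(\partial_t,\partial_t)$ at any point $\omega$
of $\{t=0,\ r=1\}$ is eight times the mean of $\mu|_{t=1}$ over the great circle
orthogonal to $\omega$. Its imaginary part is, up to sign, the integrand of
\eqref{nut}. Thus $\int_{\{t=1\}}\mu\,dA$ is real in every frame, and so the
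vector $T/(T\cdot T)^2$ is real. It is orthogonal to no null vector, so it is
timelike. In its rest frame $\mu$, and hence $\psi$, is spherically symmetric.
Then only $\Psi_2$ survives, and the Bianchi identities give $\Psi_2=c/r^3$.
Finally $c\neq0$, because $\mu\neq0$.
\end{proof}

\section{Complete algebraically special vacuum spacetimes}

We call a spacelike Cauchy surface \textit{asymptotically flat} if the
complement of a compact subset is diffeomorphic to the exterior of a ball in
$\mathbb R^3$, on which the Riemannian metric and the second fundamental form
satisfy
\begin{equation}\label{AF}
\gamma_{ij}=\delta_{ij}+\frac{h_{ij}(\omega)}r+o(r^{-1}),\qquad
K_{ij}=\frac{p_{ij}(\omega)}{r^2}+o(r^{-2}).
\end{equation}
Here $h_{ij}$ and $p_{ij}$ are smooth functions of $\omega=x/r$, and each
derivative of the remainders gains a factor $1/r$. Our main result is the
following.

\begin{Main}
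Let $M$ be a null geodesically complete vacuum spacetime with an asymptotically
flat Cauchy surface. Assume that the Weyl tensor is algebraically special at
each point, and that its multiple eigenvalue $\Psi$ is not a nonzero constant
along any maximal null geodesic. Then $M$ is isometric to Minkowski space.

In particular, Minkowski space is the only algebraically special, asymptotically
simple vacuum spacetime with an asymptotically flat Cauchy surface.
\end{Main}

The second statement follows from the first. In an asymptotically simple
spacetime each null geodesic has two endpoints on a boundary to which
$\Omega^2g$ extends smoothly, with $\Omega=0$ and $d\Omega\neq0$ there. Such
geodesics are complete. The quadratic invariant $\Psi^2$ is $O(\Omega^4)$, so it
tends to zero along them.

We shall use the following result of Schoen and Yau \cite{SY} and Witten
\cite{W}, in the form proved by Beig and Chru\'sciel \cite{BC}.

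\begin{PET}
A complete asymptotically flat vacuum initial data set with zero ADM energy is
the data set of a Cauchy surface of Minkowski space.
\end{PET}

We also need a local version of the holonomy argument behind the Milnor--Wood
inequality \cite{Wo}.

\begin{lemma}\label{contact}
Let $\theta$ be a smooth 1-form on $(-\frac12,\frac12)\times S^2$ with
$|\theta-dt|<\frac1{10}$ in the product metric. Then $\theta\wedge d\theta$
vanishes somewhere.
\end{lemma}

\begin{proof}
Suppose that it does not, and rescale so that $\theta(\partial_t)=1$. Let
$(s,\vartheta)$ be polar coordinates on $S^2$. Lift all meridians to curves
tangent to $\ker\theta$, starting over the north pole at $t=0$. Their slope is at
most $1/9$, so the lifts $t=t(s,\vartheta)$ exist for $0\le s\le\pi$. On the
surface which they form put $G=\theta(\partial_\vartheta)$. Let $E_1,E_2$ be the
lifts to $\ker\theta$ of the polar orthonormal frame. Then $\partial_s=E_1$ and
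$\partial_\vartheta=G\partial_t+(\sin s)E_2$, so that
\[
G_s=d\theta(\partial_s,\partial_\vartheta)
=G\,d\theta(E_1,\partial_t)+(\sin s)\,d\theta(E_1,E_2),\qquad G(0,\vartheta)=0 .
\]
By assumption $d\theta(E_1,E_2)$ has a fixed strict sign. Hence so does
$G(\pi,\vartheta)=t_\vartheta(\pi,\vartheta)$. This is impossible, since
$t(\pi,\vartheta)$ is periodic in $\vartheta$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Being null complete, $M$ is inextendible, so it is the maximal development of
its Cauchy data \cite{CG}. Pull the data back by $x\mapsto Rx$ and divide
lengths by $R$. By \eqref{AF}, the new data differ from the trivial ones by
$O(1/R)$ in $C^\infty_{\rm loc}(\mathbb R^3\setminus\{0\})$. We solve the Einstein
equations in wave coordinates. By Cauchy stability, for large $R$ the solution
$g_R$ exists near any given compact subset of $\mathcal E$, and differs there
from the Minkowski metric by $O(1/R)$ in every $C^j$ norm. By uniqueness, $g_R$
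is locally isometric to $(M,R^{-2}g)$.

The tensors $R\,W(g_R)$ are bounded in $C^\infty_{\rm loc}(\mathcal E)$. Any limit
of them is an algebraically special linear field. Its values at $t=0$ are
determined by $h_{ij}$ and $p_{ij}$, and are homogeneous of degree $-3$. A linear
field on $\mathcal E$ is determined by these values. Hence $R\,W(g_R)$ converges
to a field $\psi$ of the kind studied in Section 3.

Consider the sphere $\{t=0,\ r=1\}$ of any inertial frame, as a surface in
$g_R$. Its normal bundle is trivial, so its normal curvature has integral zero.
By the Ricci equation, the normal curvature is the corresponding component of
$W(g_R)$ plus a commutator of shape operators. The commutator is $O(R^{-2})$,
since the trace free parts of the shape operators are $O(R^{-1})$. Thus
\eqref{nut} holds, and Proposition \ref{coulomb} leaves two cases.

\textbf{Case 1.} $\psi=0$. By the Gauss equation, the Einstein tensor
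$G^\gamma$ of $\gamma$ is $o(r^{-3})$. The ADM energy equals
\[
-\frac1{8\pi}\lim_{r\to\infty}\int_{S_r}r\,G^\gamma(\partial_r,\partial_r)\,dA
\]
(see \cite{AH}, \cite{MT}), so it is zero. The data are then those of a Cauchy
surface of Minkowski space, and $M$ is Minkowski space.

\textbf{Case 2.} $\psi\neq0$. We derive a contradiction. We use the inertial
frame of Proposition \ref{coulomb}, and work with the metric $g_R$ on a fixed
neighborhood of $\{|t|\le\frac12,\ r=1\}$. For large $R$ this neighborhood lies
in $X$. The eigenvalue $-2\Psi$ is simple, so the tetrads of Section 2 can be
chosen to satisfy
\[
l,n\to\frac{\partial_t\pm\partial_r}{\sqrt2},\qquad
\rho\to-\frac1{\sqrt2\,r},\qquad \rho'\to\frac1{\sqrt2\,r},\qquad
\tau,\tau'\to0,
\]
with all derivatives, as $R\to\infty$. The vector $m$ is only locally defined,
but the functions and forms constructed below do not depend on its choice.

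Put $\varphi=\arg(-\rho)$ and $\varphi'=\arg\rho'$. These functions tend to zero
with all derivatives. By Proposition \ref{twist},
\begin{equation}\label{nonzero}
\varphi\neq0\ \text{ on }Z_0,\qquad \varphi'\neq0\ \text{ on }Z_4 .
\end{equation}
Define
\[
f=\log|\rho\rho'|+\varphi^2+\varphi'^2 .
\]
Then $f\to-\log(2r^2)$. So $\mathcal C=\{f=-\log2,\ |t|<\frac12\}$ is a graph
over the cylinder $(-\frac12,\frac12)\times S^2$ given by $r=1$, and converges
smoothly to it.

We compute $\eth f$ to infinite order at the points of $Z$. There
$\varphi=\varphi'$ by Lemma \ref{D}, so that $|\rho\rho'|=-\rho\bar\rho'$. The
second equation of \eqref{R}, its primed version and Lemma \ref{D} give
\begin{align*}
\frac{\eth\rho}{\rho}&=(1-e^{-2i\varphi})\tau, &
\frac{\eth\bar\rho'}{\bar\rho'}&=(1-e^{2i\varphi})\bar\tau', &
\frac{\eth\bar\rho}{\bar\rho}&=(2-e^{2i\varphi})\bar\tau'-\tau .
\end{align*}
Hence $2i\,\eth\varphi=(2-e^{-2i\varphi})\tau-(2-e^{2i\varphi})\bar\tau'$, and
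\begin{equation}\label{ethf}
\eth f=\chi(\varphi')\,\tau+\overline{\chi(\varphi')}\,\bar\tau',\qquad
\chi(\phi):=1-e^{-2i\phi}-2i\phi\,(2-e^{-2i\phi}).
\end{equation}
The function $f$ was chosen so that $\chi(\phi)=6\phi^2+O(\phi^3)$ has a double
zero.

On all of $\mathcal C$ consider the real 1-forms
\begin{gather*}
\beta=2\Rea\left[\left(\chi(\varphi')\tau+\overline{\chi(\varphi')}\bar\tau'\right)\bar m\right],\\
\theta_0=(\tho'f)\,l,\qquad \theta_4=-(\tho f)\,n+\beta .
\end{gather*}
Both $\theta_0$ and $\theta_4$ converge to $dt$. The form
\[
df=(\tho f)\,n+(\tho'f)\,l-2\Rea\left[(\eth f)\,\bar m\right]
\]
restricts to zero on $\mathcal C$. So \eqref{ethf} shows that
$\theta_0-\theta_4$ vanishes to infinite order on $Z\cap\mathcal C$. This set
contains the boundary of $V\cap\mathcal C$. Therefore
\[
\theta=\begin{cases}\theta_0&\text{on }Z_0\cap\mathcal C,\\
\theta_4&\text{on }V\cap\mathcal C\end{cases}
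\]
is a smooth 1-form on $\mathcal C$, and it converges uniformly to $dt$.

\textit{Claim}: for large $R$, $\theta\wedge d\theta$ has no zeros.

The restrictions to $\mathcal C$ of $\omega_0=i\,l\wedge m\wedge\bar m$ and
$\omega_4=i\,n\wedge m\wedge\bar m$ converge to a volume form. At a point of
$Z_0$ the forms $\theta$ and $\theta_0$ have the same derivatives, and
$\kappa=0$. Since $dl(m,\bar m)=\bar\rho-\rho$, we obtain
\[
\theta\wedge d\theta=(\tho'f)^2\,l\wedge dl
=-2(\tho'f)^2|\rho|\,(\sin\varphi)\,\omega_0,
\]
which is not zero by \eqref{nonzero}. On $V$ we have $\kappa'=0$, and in the
same way
\[
\theta\wedge d\theta=-2(\tho f)^2|\rho'|\,(\sin\varphi')\,\omega_4
+O(|\beta|+|d\beta|).
\]
Because $\chi$ has a double zero,
$|\beta|+|d\beta|\le C|\varphi'|\,(|\varphi'|+|d\varphi'|)$ at each point, with
$C$ independent of $R$. The last factor tends to zero uniformly, while
$(\tho f)^2|\rho'|\to\sqrt2$. Thus
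$\theta\wedge d\theta=-(2\sqrt2+o(1))\,\varphi'\,\omega_4$ on $V\cap\mathcal C$,
which is again not zero by \eqref{nonzero}.

The claim contradicts Lemma \ref{contact}. So Case 2 does not occur, and the
theorem is proved.
\end{proof}

\begin{remark}
We do not know whether the conclusion persists for data which decay more slowly
than in \eqref{AF} or have no homogeneous leading term, or for asymptotically
simple spacetimes with no condition at spatial infinity.
\end{remark}

\end{document}
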